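\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathtt{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Eo}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\an}{\mathrm{a}}
\newcommand{\hca}{h_c^{\mathrm{a}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harris criterion for correlated hierarchical pinning]
{A short proof of the Harris criterion for the hierarchical pinning model
in correlated random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

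\begin{abstract}
We consider the hierarchical pinning model with lattice parameter $B\in(1,2)$ and
Gaussian disorder of covariance $\kappa^{d(i,j)}$, where $d$ is the tree distance.
For $\kappa<\min(1/2,B^2/4)$, Berger and Toninelli showed that the annealed model
has the critical behavior of the pure one, and that the Harris criterion decides
whether the quenched and annealed critical points differ. We give a short proof of
both results. The annealed model is controlled by an induction involving two
moments of the number of contacts. Disorder relevance follows from reverse
hypercontractivity and a third moment computation.

The argument extends the criterion, with the order of the critical point shift, to
every $\kappa<1/2$. In the marginal case it bounds the shift on both sides by
$\exp(-\mathrm{const}/\beta^2)$.
\end{abstract}

\maketitle

\section{Introduction}

When weak randomness is added to a system with a phase transition, its critical
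properties may or may not change. Disorder is called relevant in the first case and
irrelevant in the second. The Harris criterion \cite{Harris} predicts the answer
from the correlation length exponent $\nu$ of the homogeneous system. In dimension
one, disorder should be relevant for $\nu<2$ and irrelevant for $\nu>2$. The
criterion says nothing about the marginal value $\nu=2$.

For pinning models with i.i.d.\ disorder of strength $\beta$, this prediction has
been verified by comparing the quenched and annealed critical points. They coincide
at small $\beta$ if $\nu>2$ \cite{A,T}, and they differ by an amount of order
$\beta^{2/(2-\nu)}$ if $1<\nu<2$ \cite{AZ,DGLT}. For $\nu=2$, Derrida, Hakim and
Vannimenus \cite{DHV} predicted a shift $\exp(-\mathrm{const}/\beta^2)$. Lower
bounds were obtained in \cite{GLT08,GLT09}, and the prediction was proved for
renewal models in \cite{BL}.

According to Weinrib and Halperin \cite{WH}, summable correlations in the
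environment should leave the criterion unchanged. A first obstacle to a proof is
that the annealed model acquires a two-body interaction, and its critical point is
no longer explicit. For correlated renewal models we refer to \cite{Ber} and to the
recent papers \cite{GLZ,SWW}.

The hierarchical model of \cite{DHV} is defined by an exact recursion with a
parameter $B\in(1,2)$, and it is marginal at $B=\sqrt2$. With i.i.d.\ disorder it
was analyzed in \cite{GLT07,GLT08}, where the marginal shift was placed between
$\exp(-C/\beta^4)$ and $\exp(-c/\beta^2)$. Berger and Toninelli \cite{BT} treated
Gaussian disorder with hierarchical covariance $\kappa^{d(i,j)}$, and proved the
Harris criterion for $\kappa<\min(1/2,B^2/4)$. Their proof uses exponential moments
of the squared number of contacts and of a correlated two-replica overlap. For
relevance it also uses a Gaussian interpolation, and a change of measure whose
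analysis requires four-point functions.

We prove their theorem without these estimates. There are three main points.
\begin{enumerate}
\item The two natural upper and lower approximations of the annealed model differ
by a quadratic term. Applying $e^x-1\le xe^x$ to this term gives an induction that
closes after two moments (Lemma \ref{lem:boot}).
\item The covariance matrix lies between two multiples of the identity. Both the
second moment and the fractional moment can therefore be estimated with i.i.d.\
noise.
\item Reverse hypercontractivity bounds a fractional moment of the partition
function by the mean of its logarithm at a much weaker disorder. So it is enough to
exhibit fluctuations of a small fixed size at that weaker disorder, and three
moments suffice for this (Section \ref{sec:rel}).
\end{enumerate}
The marginal and non-marginal cases are handled together, and the proof of relevance
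does not require $\beta$ to be small. We also obtain two improvements. The
restriction $\kappa<B^2/4$ can be removed from the criterion, which answers the
question on the critical point shift left open in \cite{BT}. Moreover the marginal
shift has the order predicted in \cite{DHV}. We are not aware of an earlier proof of
this lower bound for the hierarchical model, even for $\kappa=0$.

Several ingredients are borrowed, and we reprove them in the form we need. The
auxiliary Hamiltonian of Section \ref{sec:aux} and Lemma \ref{lem:corr} come from
\cite[Section 5]{BT}. The second moment method and the fractional moment iteration
for this model are from \cite{GLT07}. The Galton--Watson representation and the idea
of a quadratic penalty on the environment are from \cite{GLT08,GLT09}. Lemma
\ref{lem:third} contains a comparison in the spirit of Kahane's convexity inequality
\cite{K}, followed by a recursion for centered moments of a kind familiar from
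polymers on diamond graphs \cite{ACK,Cl} and from reconstruction on trees
\cite{Sly}. Reverse hypercontractivity is due to Borell \cite{Bor}. The only results
used without proof, apart from elementary inequalities, are the positive association
of independent variables and the Gaussian logarithmic Sobolev inequality.

The paper is arranged as follows.

$\bullet$ Section \ref{sec:model} introduces the model, and Section \ref{sec:main}
states the results.

$\bullet$ Section \ref{sec:ann} deals with the annealed model.

$\bullet$ Section \ref{sec:irr} proves irrelevance and the upper bounds on the
shift, and Section \ref{sec:rel} proves the lower bounds.

$\bullet$ The appendix recalls the proof of Borell's inequality.

\section{Model and preliminaries}\label{sec:model}

\subsection{The model and its free energies}

Fix $1<B<2$ and $0\le\kappa<1/2$, with the convention $0^0=1$. Constants denoted $c$
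and $C$ are positive and may change from line to line. Unless stated otherwise they
depend only on $B$ and $\kappa$. We set
\begin{equation}\label{eq:const}
\mu:=\frac2B,\qquad \lambda:=\frac2{B^2},\qquad
\theta:=\frac{\kappa}{2(1-2\kappa)},\qquad \Lambda:=1+2\theta .
\end{equation}
Note that $\kappa\mu^2=4\kappa/B^2\le\lambda$.

For $i,j\ge1$, let $d(i,j)$ be the least $p\ge0$ such that $i$ and $j$ lie in a
common block $\{(k-1)2^p+1,\dots,k2^p\}$. The environment $\omega$ is a centered
Gaussian sequence with covariance $K_{ij}=\kappa^{d(i,j)}$. We write $\Eo$ for the
expectation over all Gaussian variables. On $\{1,\dots,2^n\}$ we have, in the sense
of quadratic forms,
\begin{equation}\label{eq:K}
\tfrac12\Id\le K\le\Lambda\,\Id .
\end{equation}
Indeed $K=\sum_{p\ge0}(\kappa^p-\kappa^{p+1})J_p$, where the matrices
$J_p=(\mathbf 1_{d(i,j)\le p})$ are positive semidefinite and $J_0=\Id$. This gives
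the lower bound. The upper bound holds because the row sums of $K$ are at most
$1+\sum_{p\ge1}2^{p-1}\kappa^p=\Lambda$.

Given $\beta\ge0$ and $h\in\mathbb R$, define
\begin{equation}\label{eq:rec}
Z_0^{(i)}=e^{\beta\omega_i+h},\qquad
Z_{n+1}^{(i)}=\frac{Z_n^{(2i-1)}Z_n^{(2i)}+B-1}{B}.
\end{equation}
Write $Z^\omega_{n,h}:=Z_n^{(1)}$ and $Z^\an_{n,h}:=\Eo Z^\omega_{n,h}$. The
quenched and annealed free energies are
\begin{equation}\label{eq:F}
\F(\beta,h):=\lim_{n\to\infty}2^{-n}\Eo\log Z^\omega_{n,h},\qquad
\F^\an(\beta,h):=\lim_{n\to\infty}2^{-n}\log Z^\an_{n,h}.
\end{equation}

\begin{proposition}\label{prop:exist}
The limits \eqref{eq:F} exist and are finite and non-negative. They are continuous
and non-decreasing in $h$. The critical points
$h_c(\beta):=\inf\{h:\F(\beta,h)>0\}$ and $\hca(\beta):=\inf\{h:\F^\an(\beta,h)>0\}$
satisfy
\begin{equation}\label{eq:apriori}
-\Lambda\beta^2/2\le\hca(\beta)\le h_c(\beta)\le0 .
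\end{equation}
\end{proposition}

The proof is in Section \ref{sec:aux}. We usually omit the argument $\beta$, and we
denote the critical point shift by $\Delta:=h_c-\hca$.

\subsection{Galton--Watson interpretation}

Define laws $\bP_n$ for $\delta\in\{0,1\}^{2^n}$ as follows. Under $\bP_0$ we have
$\delta_1=1$. Under $\bP_{n+1}$ we have $\delta\equiv0$ with probability $(B-1)/B$.
With probability $1/B$, the two halves $\delta',\delta''$ of $\delta$ are sampled
independently from $\bP_n$. Throughout, a prime and a double prime refer to the two
halves of a block. Put $S_n:=\sum_i\delta_i$ and $\delta_I:=\prod_{i\in I}\delta_i$.
By induction,
\begin{equation}\label{eq:GW}
Z^\omega_{n,h}=\bE_n\big[e^{\beta\omega\cdot\delta+hS_n}\big],\qquad
\bE_n[S_n]=\mu^n,\qquad \bE_n[S_n^2]\le\frac{\mu^{2n}}{\mu-1},
\end{equation}
where the last bound comes from $\bE_{n+1}[S_{n+1}^2]=\mu(\bE_n[S_n^2]+\mu^{2n})$.
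Averaging over $\omega$ gives
\begin{equation}\label{eq:H}
Z^\an_{n,h}=\bE_n\big[e^{H_{n,h}}\big],\qquad
H_{n,h}:=hS_n+\frac{\beta^2}2\,\delta\cdot K\delta .
\end{equation}

\subsection{The pure model and the variance recursion}

The function $\psi(x):=\log\big((e^{2x}+B-1)/B\big)$ is increasing, convex and
bounded below. It satisfies $\psi(0)=0$, $\psi(x)\ge\mu x$ and
$\psi(x)\ge2x-\log B$. Consequently, if $y_{n+1}\ge\psi(y_n)$ for all $n$, then
$2^{-n}(y_n-\log B)$ is non-decreasing and has a non-negative limit.

The $k$-th iterate of $\psi$ is $\psi^k(x)=\log\bE_k[e^{xS_k}]$, and the pure free
energy is $\F(x):=\lim_k2^{-k}\psi^k(x)$. It is non-decreasing and $1$-Lipschitz,
and it vanishes for $x\le0$. For $x>0$ it is positive, because $\psi^k(x)\ge\mu^kx$
eventually exceeds $\log B$. Its critical exponent is $\nu:=\log2/\log(2/B)$
\cite{GLT07}. We will use only the identities
\begin{equation}\label{eq:nu}
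\mu^\nu=2,\qquad\lambda=\mu^{2-\nu}.
\end{equation}
The cases $B<B_c:=\sqrt2$, $B=B_c$ and $B>B_c$ correspond to $\lambda>1$,
$\lambda=1$ and $\lambda<1$. They will be distinguished only through the growth of
\[
\Sigma_n:=\sum_{p=0}^n\lambda^p .
\]
This sum enters through the following identity.

\begin{lemma}\label{lem:var}
Suppose that $v_0>0$ and $v_{n+1}=\alpha_n\lambda v_n(1+v_n/2)$ with $\alpha_n>0$.
Set $\pi_n:=\prod_{p<n}\alpha_p$. Then
\[
\frac{\pi_n\lambda^n}{v_n}=\frac1{v_0}-\sum_{p<n}\frac{\pi_p\lambda^p}{2+v_p}.
\]
\end{lemma}

\begin{proof}
Multiply $\alpha_p\lambda/v_{p+1}=1/v_p-1/(2+v_p)$ by $\pi_p\lambda^p$ and sum over
$p<n$.
\end{proof}

\section{Main results}\label{sec:main}

The first two statements concern the annealed model. They are Theorem 3.1 and
Proposition 3.2 of \cite{BT}.

\begin{theorem}\label{th:ann}
Let $\kappa<\min(1/2,B^2/4)$. There are $\beta_0,c_1,c_2>0$ such that, for
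$\beta\le\beta_0$, $u\ge0$ and $n\ge0$,
\[
\bE_n\big[\exp(e^{-c_1\beta^2}uS_n)\big]-c_2\beta^2\Big(\frac{4\kappa}{B^2}\Big)^n
\le Z^\an_{n,\hca+u}\le\bE_n\big[\exp(e^{c_1\beta^2}uS_n)\big].
\]
In particular
$\F(e^{-c_1\beta^2}u)\le\F^\an(\beta,\hca+u)\le\F(e^{c_1\beta^2}u)$.
\end{theorem}

\begin{proposition}\label{prop:ann}
Under the same assumptions, every non-empty $I\subset\{1,\dots,2^n\}$ satisfies
\[
e^{-c_1\beta^2|I|}\,\bE_n[\delta_I]\le\bE_n\big[\delta_Ie^{H_{n,\hca}}\big]
\le e^{c_1\beta^2|I|}\,\bE_n[\delta_I].
\]
Moreover $\exp(-c_2\beta^2(4\kappa/B^2)^n)\le Z^\an_{n,\hca}\le1$.
\end{proposition}

The main result is the Harris criterion.

\begin{theorem}\label{th:main}
Let $0\le\kappa<1/2$.
\begin{itemize}
\item If $1<B\le B_c$, then $h_c(\beta)>\hca(\beta)$ for every $\beta>0$. Moreover:
\begin{itemize}
\item if $B<B_c$, there is $c_3>0$ such that for $0\le\beta\le1$
\begin{equation}\label{eq:shift}
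c_3^{-1}\beta^{\frac2{2-\nu}}\le h_c(\beta)-\hca(\beta)\le c_3\beta^{\frac2{2-\nu}};
\end{equation}
\item if $B=B_c$, there are $c_4,\beta_0>0$ such that for $0<\beta\le\beta_0$
\begin{equation}\label{eq:marg}
\exp(-c_4/\beta^2)\le h_c(\beta)-\hca(\beta)\le\exp(-c_4^{-1}/\beta^2).
\end{equation}
\end{itemize}
\item If $B_c<B<2$, there is $\beta_0>0$ such that $h_c(\beta)=\hca(\beta)$ for
$0<\beta\le\beta_0$. For these $\beta$, every $\eta>0$ and all small enough $u>0$,
\begin{equation}\label{eq:eta}
\F(\beta,\hca+u)\ge(1-\eta)\,\F^\an(\beta,\hca+u).
\end{equation}
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3.3]{BT}, which assumes in addition that $\kappa<B^2/4$,
and which has $\beta^4$ on the left of \eqref{eq:marg} and $\beta^{2/3}$ on the
right. We do not identify the constant in \eqref{eq:marg}, nor the annealed critical
exponent for $\kappa\ge B^2/4$. The case $\beta=0$ is trivial, so we assume
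$\beta>0$ from now on.

\section{Study of the annealed model}\label{sec:ann}

\subsection{The auxiliary Hamiltonian and the proof of Proposition \ref{prop:exist}}
\label{sec:aux}

Following \cite{BT}, set
\[
\bar H_{n,h}:=H_{n,h}+\theta\beta^2\kappa^nS_n^2,\qquad
\bar Z^\an_{n,h}:=\bE_n\big[e^{\bar H_{n,h}}\big].
\]
Then $H$ is superadditive and $\bar H$ is subadditive:
\begin{equation}\label{eq:add}
H_{n+1,h}=H'_{n,h}+H''_{n,h}+\beta^2\kappa^{n+1}S_n'S_n'',\qquad
\bar H_{n+1,h}\le\bar H'_{n,h}+\bar H''_{n,h}.
\end{equation}
The inequality follows from $st+\theta(s+t)^2\le(\frac12+2\theta)(s^2+t^2)$ and
$\kappa(\frac12+2\theta)=\theta$.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
The sequence $y_n=\log Z^\an_{n,h}$ satisfies $y_{n+1}\ge\psi(y_n)$ by
\eqref{eq:add}. So does $y_n=\Eo\log Z^\omega_{n,h}$, by \eqref{eq:rec} and the
convexity of $\psi$. The sequence $\log\bar Z^\an_{n,h}$ satisfies the opposite
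inequality. Hence the limits \eqref{eq:F} exist, they are non-negative, and for
every $n$
\begin{equation}\label{eq:sand}
\begin{gathered}
2^{-n}\F\big(\Eo\log Z^\omega_{n,h}\big)\le\F(\beta,h)\le\F^\an(\beta,h),\\
2^{-n}\F\big(\log Z^\an_{n,h}\big)\le\F^\an(\beta,h)
\le2^{-n}\F\big(\log\bar Z^\an_{n,h}\big).
\end{gathered}
\end{equation}
Both limits are non-decreasing and $1$-Lipschitz in $h$, since $0\le S_n\le2^n$.
Taking $n=0$ gives
$\F(h)\le\F(\beta,h)\le\F^\an(\beta,h)\le\F(h+\Lambda\beta^2/2)$, which implies
\eqref{eq:apriori}.
\end{proof}

For $u\ge0$ we write
\[
z_n:=Z^\an_{n,\hca},\qquad \bar z_n=\bar z_n(u):=\bar Z^\an_{n,\hca+u}.
\]
The annealed free energy is zero at $\hca$ and positive above it. So the second line
of \eqref{eq:sand}, with continuity in $u$, shows that
\begin{equation}\label{eq:crit}
z_n\le1\le\bar z_n\quad\text{for all }n,\qquad
z_0=e^{-\theta\beta^2}\bar z_0(0)\ge e^{-\theta\beta^2}.
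\end{equation}

\subsection{Proof of Theorem \ref{th:ann} and Proposition \ref{prop:ann}}

Set $x_n:=z_0\prod_{p<n}z_p\le1$ and
$\bar x_n:=\bar z_0\prod_{p<n}\bar z_p\ge1$. We need two lemmas, both valid for any
$\kappa<1/2$.

\begin{lemma}\label{lem:corr}
Let $u\ge0$, $k\ge1$ and $\chi=\delta_{i_1}\cdots\delta_{i_k}$, where indices may be
repeated. Then
\[
x_n^k\,\bE_n[\chi]\le\bE_n\big[\chi e^{H_{n,\hca}}\big]
\le\bE_n\big[\chi e^{\bar H_{n,\hca+u}}\big]\le\bar x_n^k\,\bE_n[\chi].
\]
By summation, the same bounds hold for $\chi=S_n^k$.
\end{lemma}

\begin{lemma}\label{lem:boot}
Put $d_p:=u\mu^p+\beta^2(\kappa\mu^2)^p$ and $D_n:=\sum_{p=0}^nd_p$. There are
$a\in(0,1)$ and $C$ with the following property. If $0\le u\mu^n\le a$ and
$\beta^2\sum_{p=0}^n(\kappa\mu^2)^p\le a$, then $e^{CD_n}\le2$ and
\[
e^{-Cd_n}\le z_n\le\bar z_n\le e^{Cd_n},\qquad
e^{-CD_n}\le x_n\le\bar x_n\le e^{CD_n}.
\]
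\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:ann} and Proposition \ref{prop:ann}, given
the lemmas]
Here $\kappa\mu^2<1$. For $\beta^2\le a(1-\kappa\mu^2)$, Lemma \ref{lem:boot}
applies with $u=0$ and every $n$, and $D_n\le\beta^2/(1-\kappa\mu^2)$. Together with
Lemma \ref{lem:corr} and \eqref{eq:crit}, this proves Proposition \ref{prop:ann}. It
also shows that, for $k\ge1$, the ratio
$\bE_n[S_n^ke^{H_{n,\hca}}]/\bE_n[S_n^k]$ lies between $e^{-c_1\beta^2k}$ and
$e^{c_1\beta^2k}$. Insert these bounds in
\[
Z^\an_{n,\hca+u}=z_n+\sum_{k\ge1}\frac{u^k}{k!}\,\bE_n\big[S_n^ke^{H_{n,\hca}}\big]
\]
to obtain Theorem \ref{th:ann}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
The middle inequality is clear, and so is the case $n=0$. At level $n+1$, write
$\chi=\chi'\chi''$ according to the two halves, and let $h=\hca+u$. Since $\chi$
vanishes when $\delta\equiv0$, we have
$\bE_{n+1}[\chi]=B^{-1}\bE_n[\chi']\bE_n[\chi'']$, and \eqref{eq:add} gives
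\[
\bE_{n+1}\big[\chi e^{\bar H_{n+1,h}}\big]\le
B^{-1}\,\bE_n\big[\chi'e^{\bar H_{n,h}}\big]\,\bE_n\big[\chi''e^{\bar H_{n,h}}\big].
\]
At most one of $\chi',\chi''$ is an empty product, and the corresponding factor is
then $\bar z_n\le\bar z_n^k$. By induction, the right-hand side is at most
$(\bar x_n\bar z_n)^k\bE_{n+1}[\chi]=\bar x_{n+1}^k\bE_{n+1}[\chi]$. The lower bound
is proved in the same way, using the superadditivity of $H$ and $z_n\ge z_n^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boot}]
Apply $e^x-1\le xe^x$ with $x=uS_p+\theta\beta^2\kappa^pS_p^2$, then Lemma
\ref{lem:corr} and \eqref{eq:GW}. Whenever $\bar x_p\le2$, this gives
\begin{equation}\label{eq:boot}
\bar z_p-z_p\le
\bE_p\Big[\big(uS_p+\theta\beta^2\kappa^pS_p^2\big)e^{\bar H_{p,\hca+u}}\Big]
\le C_1d_p,\qquad C_1:=2+\frac{4\theta}{\mu-1}.
\end{equation}
The assumptions imply $D_n\le a(1+\mu/(\mu-1))$, so we can fix $a$ such that
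$e^{4C_1D_n}\le2$.

We have $\bar x_0=z_0e^{u+\theta\beta^2}\le e^{C_1d_0}\le2$. Suppose that
$\bar x_0,\dots,\bar x_p\le2$ for some $p\le n$. Then \eqref{eq:boot} and $z_j\le1$
give $\bar z_j\le e^{C_1d_j}$ for $j\le p$, so that
$\bar x_{p+1}\le e^{2C_1D_n}\le2$. By induction, \eqref{eq:boot} holds for all
$p\le n$. Since $\bar z_p\ge1$, it also gives $z_p\ge1-C_1d_p\ge e^{-2C_1d_p}$. The
lemma follows with $C=4C_1$.
\end{proof}

\section{Disorder irrelevance and critical point shift upper bounds}\label{sec:irr}

The results of this section follow from one finite-volume estimate. The constant $a$
is that of Lemma \ref{lem:boot}.

\begin{proposition}\label{prop:second}
There are $c_0,C>0$ such that the following holds if $n\ge1$,
$\beta^2\Sigma_n\le c_0$ and $0\le u\mu^n\le a$. The number $y:=\log\bar z_n(u)$
belongs to $[u\mu^n/4,\,1]$, and
\begin{equation}\label{eq:second}
2^{-n}\F\big(y-C\beta^2\lambda^n\big)\le\F(\beta,\hca+u)\le\F^\an(\beta,\hca+u)
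\le2^{-n}\F(y).
\end{equation}
\end{proposition}

\begin{proof}
Let $h=\hca+u$ and take $c_0\le\min(a,1/(8\Lambda))$. Since
$\kappa\mu^2\le\lambda$, Lemma \ref{lem:boot} applies. It gives $x_n\ge1/2$,
$\bar x_n\le2$ and $\bar z_n\le2$. By Lemma \ref{lem:corr},
\[
\bar z_n(u)\ge\bar z_n(0)+u\,\bE_n\big[S_ne^{H_{n,\hca}}\big]\ge1+u\mu^n/2,
\]
which proves the bounds on $y$. Exactly as in \eqref{eq:boot}, we also have
\begin{equation}\label{eq:gap}
\bar z_n(u)-Z^\an_{n,h}\le\theta\beta^2\kappa^n\,\bE_n\big[S_n^2e^{\bar H_{n,h}}\big]
\le C\beta^2\lambda^n .
\end{equation}

To estimate the variance, let $\tilde\delta$ be an independent copy of $\delta$ and
set $m_k:=\bE_n[e^{H_{n,h}}\delta^{\otimes k}]$. Then
\[
\Var\big(Z^\omega_{n,h}\big)=
\bE_n^{\otimes2}\Big[e^{H_{n,h}(\delta)+H_{n,h}(\tilde\delta)}
\big(e^{\beta^2\delta\cdot K\tilde\delta}-1\big)\Big]
=\sum_{k\ge1}\frac{\beta^{2k}}{k!}\,m_k\cdot K^{\otimes k}m_k .
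\]
The operator norm of $K^{\otimes k}$ is at most $\Lambda^k$ by \eqref{eq:K}. Lemma
\ref{lem:corr} gives $0\le m_k\le2^k\bE_n[\delta^{\otimes k}]$ entrywise, so that
$\|m_k\|^2\le4^k\bE_n^{\otimes2}[(\delta\cdot\tilde\delta)^k]$. Therefore
\[
\Var\big(Z^\omega_{n,h}\big)\le
w_n:=\bE_n^{\otimes2}\big[e^{4\Lambda\beta^2\,\delta\cdot\tilde\delta}\big]-1 .
\]
By the definition of $\bP_{p+1}$,
\[
w_{p+1}=B^{-2}\big((1+w_p)^2-1\big)=\lambda w_p(1+w_p/2),\qquad
w_0=e^{4\Lambda\beta^2}-1\le8\Lambda\beta^2 .
\]
As $w_0\Sigma_n\le1$, Lemma \ref{lem:var} yields
$\lambda^n/w_n\ge1/w_0-\Sigma_n/2\ge1/(2w_0)$. Thus
$w_n\le16\Lambda\beta^2\lambda^n$.

Finally $Z^\omega_{n,h}\ge(B-1)/B$, and the first two derivatives of $\log$ are
bounded on $[(B-1)/B,\infty)$. Taylor's formula and \eqref{eq:gap} give
\[
\Eo\log Z^\omega_{n,h}\ge\log Z^\an_{n,h}-Cw_n\ge y-C\beta^2\lambda^n .
\]
Now \eqref{eq:second} follows from \eqref{eq:sand}.
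\end{proof}

Decrease $c_0$ so that $Cc_0<a/4$, and take $u=a\mu^{-n}$. The left-hand side of
\eqref{eq:second} is then positive. Hence
\begin{equation}\label{eq:upper}
n\ge1\ \text{ and }\ \beta^2\Sigma_n\le c_0\qquad\Longrightarrow\qquad
\Delta\le\mu^{-n}.
\end{equation}

\subsection{The case $B>B_c$}
For $\beta^2\le c_0(1-\lambda)$, \eqref{eq:upper} applies to all $n\ge1$, so
$\Delta=0$. Given a small $u>0$, choose $n$ with $a/\mu<u\mu^n\le a$. Then
$y\in[a/8,1]$, and $\lambda^n\to0$ as $u\to0$. The function $\log\F(\cdot)$ is
uniformly continuous on $[a/16,1]$. So the ratio of the two outer terms of
\eqref{eq:second} tends to $1$ as $u\to0$, which proves \eqref{eq:eta}.

\subsection{The case $B<B_c$}
For small $\beta$, let $n\ge1$ be the largest integer with
$\beta^2\Sigma_n\le c_0$. Then $\lambda^n\ge c\beta^{-2}$. By \eqref{eq:upper} and
\eqref{eq:nu},
\[
\Delta\le\lambda^{-n/(2-\nu)}\le C\beta^{2/(2-\nu)}.
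\]
For the remaining $\beta\le1$, the upper bound in \eqref{eq:shift} follows from
\eqref{eq:apriori}.

\subsection{The case $B=B_c$}
Here $\Sigma_n=n+1$. For small $\beta$, take $n=\lfloor c_0/\beta^2\rfloor-1$ in
\eqref{eq:upper}. This gives the upper bound in \eqref{eq:marg}.

\section{Disorder relevance: critical point shift lower bounds}\label{sec:rel}

We prove the following counterpart of \eqref{eq:upper}.

\begin{proposition}\label{prop:lower}
For every $\beta_1>0$ there are $\tau,M>0$, depending only on $B$, $\kappa$ and
$\beta_1$, such that for $0<\beta\le\beta_1$ and $N\ge0$
\[
\beta^2\Sigma_N>M\qquad\Longrightarrow\qquad\Delta>\tau\beta\,2^{-N/2}.
\]
\end{proposition}

This completes the proof of Theorem \ref{th:main}. Indeed, for $B\le B_c$ we have
$\Sigma_N\to\infty$, so $\Delta>0$ for every $\beta>0$. For the quantitative bounds,
take $\beta_1=1$ and let $N$ be the least integer with $\beta^2\Sigma_N>M$. If
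$B<B_c$, then $\lambda^N\le C\beta^{-2}$, and \eqref{eq:nu} gives
$2^{-N/2}\ge c\beta^{\nu/(2-\nu)}$. This is the lower bound in \eqref{eq:shift}. If
$B=B_c$, then $N\le M/\beta^2$, which gives the lower bound in \eqref{eq:marg}.

\subsection{Reduction to two estimates}

For a centered Gaussian vector $\zeta$ and a fixed $\delta$, put
\[
\cE(\zeta):=\exp\big(\zeta\cdot\delta-\tfrac12\Var(\zeta\cdot\delta)\big).
\]
This has mean one, and it is multiplicative over independent summands of $\zeta$.
With this notation, $Z^\omega_{n,h}=\bE_n[e^{H_{n,h}}\cE(\beta\omega)]$. Let $\xi$
be an i.i.d.\ standard Gaussian sequence, and define for $b\ge0$
\[
X_n(b):=\bE_n\big[e^{H_{n,\hca}}\,\cE(b\xi)\big],\qquad
\cE(b\xi)=e^{b\,\xi\cdot\delta-b^2S_n/2}.
\]
This is the critical annealed model at parameter $\beta$, perturbed by i.i.d.\ noise
of strength $b$. Its mean is $X_n(0)=z_n$.

The first estimate says that a small shift forces $\Eo\log X_n(b)$ to be near zero
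when $b\ll\beta$.

\begin{lemma}\label{lem:key}
There is $C$ such that, for all $\beta>0$, $b\ge0$ and $n\ge1$,
\[
-\Eo\log X_n(b)\le
C\Big(\frac{b^2}{\beta^2}+(2\kappa)^n+\frac{2^{n/2}\Delta}{\beta}\Big).
\]
\end{lemma}

The second says that this quantity detects the growth of the variance.

\begin{lemma}\label{lem:third}
For $b>0$, let $v_0:=e^{b^2}-1$ and $v_{n+1}:=z_n^4\lambda v_n(1+v_n/2)$. Put
$v_*:=(B-1)/7$. If $n\ge1$ and $v_p\le v_*$ for all $p<n$, then
\[
-\Eo\log X_n(b)\ge v_n/6 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}, given the lemmas]
Let $\tau\in(0,1)$, to be chosen small, and suppose that
$\Delta\le\tau\beta2^{-N/2}$. We must bound $\beta^2\Sigma_N$.

Lemma \ref{lem:key} with $b=0$ gives
$-\log z_n\le C\big((2\kappa)^n+2^{(n-N)/2}\big)$ for $1\le n\le N$. Also
$-\log z_0\le\theta\beta_1^2$ by \eqref{eq:crit}. Summing these bounds, we get
\[
\pi_n:=\prod_{p<n}z_p^4\ge c_*\qquad\text{for }n\le N,
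\]
where $c_*>0$ depends only on $B$, $\kappa$ and $\beta_1$.

Now take $b=\tau\beta$. We claim that, if $\tau$ is small, then $v_n\le v_*$ for all
$n\le N$. Otherwise let $n\le N$ be the first index with $v_n>v_*$. Since
$v_{p+1}\le3v_p$ when $v_p\le1$, we have $v_*<3^n(e^{\tau^2\beta_1^2}-1)$. Thus
$n\ge n_\tau$, where $n_\tau$ does not depend on $\beta$ or $N$ and tends to
infinity as $\tau\to0$. The two lemmas then give
\[
v_*/6\le C\big(\tau^2+(2\kappa)^{n_\tau}+\tau\big),
\]
which is false for small $\tau$. Fix such a $\tau$. Lemma \ref{lem:var}, at index
$N+1$, shows that
\[
\frac1{\tau^2\beta^2}\ge\frac1{v_0}\ge\sum_{p=0}^N\frac{\pi_p\lambda^p}{2+v_p}
\ge\frac{c_*}3\,\Sigma_N .
\]
The proposition follows with $M=3/(c_*\tau^2)$.
\end{proof}

\subsection{Fractional moments and the proof of Lemma \ref{lem:key}}

Let $\eps\in(0,1/2]$ and $\gamma:=1-\eps$. Define
\[
\bar X_{n,h}:=\bE_n\big[e^{\bar H_{n,h}}\,\cE(\beta\xi/\sqrt2)\big],\qquad
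A_n(h):=\Eo\big[\bar X_{n,h}^{\,\gamma}\big].
\]

\smallskip\noindent
\emph{Step 1: iteration.} We show that there are $C_0>0$ and $\eps_0\in(0,1/2]$ such
that, for $\eps\le\eps_0$,
\begin{equation}\label{eq:step1}
h>h_c\qquad\Longrightarrow\qquad A_n(h)>e^{-C_0\eps}\ \text{ for all }n.
\end{equation}
By \eqref{eq:K}, $\omega$ has the law of $\xi/\sqrt2$ plus an independent centered
Gaussian vector. Averaging over that vector and using Jensen's inequality twice, we
get
\begin{equation}\label{eq:jensen}
\Eo\log Z^\omega_{n,h}\le\Eo\log\bar X_{n,h}\le\gamma^{-1}\log A_n(h).
\end{equation}
By \eqref{eq:add}, $\bar X_{n+1,h}\le(\bar X'_{n,h}\bar X''_{n,h}+B-1)/B$, and the
two factors are independent. Since $(s+t)^\gamma\le s^\gamma+t^\gamma$, it follows
that
\[
A_{n+1}\le B^{-\gamma}\big(A_n^2+(B-1)^\gamma\big).
\]
The function
$\eps\mapsto B^{1-\eps}e^{-C_0\eps}-e^{-2C_0\eps}-(B-1)^{1-\eps}$ vanishes at $0$.
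Its derivative there is $(2-B)C_0-B\log B+(B-1)\log(B-1)$, which is positive for
large $C_0$. Fix such a $C_0$. For small $\eps$, the bound $A_n\le e^{-C_0\eps}$
then passes from $n$ to $n+1$. If it holds for one $n$, \eqref{eq:jensen} gives
$\F(\beta,h)=0$. This proves \eqref{eq:step1}.

\smallskip\noindent
\emph{Step 2: return to the annealed critical point.} Let
$\sigma:=\beta2^{-n/2}/2$. We show that
\begin{equation}\label{eq:step2}
\eps\ge48\,\theta(2\kappa)^n\qquad\Longrightarrow\qquad
A_n(\hca+\eps\sigma)\le e^{4\eps}\,\Eo\big[X_n(\beta/2)^\gamma\big].
\end{equation}
The idea is to penalize a single Gaussian variable, the constant mode of half of the
noise.

Let $g$ be a standard Gaussian variable independent of $\xi$, and let $\mathbf 1$ be
the vector with $2^n$ entries equal to $1$. The covariance of $\sigma g\mathbf 1$
has norm $2^n\sigma^2=\beta^2/4$. So $\beta\xi/\sqrt2$ has the law of
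$\beta\xi/2+\sigma g\mathbf 1$ plus an independent centered Gaussian vector. Put
$h=\hca+\eps\sigma$ and $s:=\sigma S_n$. Averaging over the last vector, we get
\[
A_n(h)\le\Eo[U^\gamma],\qquad
U:=\bE_n\big[e^{\bar H_{n,h}}\,\cE(\beta\xi/2)\,e^{sg-s^2/2}\big].
\]
H\"older's inequality in the variable $g$ gives
\[
\Eo_g[U^\gamma]\le
\Eo_g\big[Ue^{-\eps g^2/4}\big]^\gamma\,\Eo_g\big[e^{\gamma g^2/4}\big]^\eps
\le2^{\eps/2}\,\Eo_g\big[Ue^{-\eps g^2/4}\big]^\gamma .
\]
Direct computation shows that
\begin{gather*}
\Eo_g\big[e^{sg-s^2/2-\eps g^2/4}\big]
=(1+\eps/2)^{-1/2}\,e^{-\eps s^2/(4+2\eps)}\le e^{-\eps s^2/6},\\
\bar H_{n,h}-H_{n,\hca}=\eps s+4\theta(2\kappa)^ns^2\le\eps s+\eps s^2/12 .
\end{gather*}
Since $s-s^2/12\le3$, we obtain
$\Eo_g[Ue^{-\eps g^2/4}]\le e^{3\eps}X_n(\beta/2)$. This proves \eqref{eq:step2}.

\smallskip\noindent
\emph{Step 3: weakening the noise.} Let $T_\rho$ be the Gaussian noise operator
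defined in the appendix. Viewing $X_n(b)$ as a function of $\xi$, we have
$T_\rho X_n(b)=X_n(\rho b)$. Borell's inequality (Lemma \ref{lem:borell}) therefore
gives
\begin{equation}\label{eq:step3}
\eps\ge4b^2/\beta^2\qquad\Longrightarrow\qquad
\log\Eo\big[X_n(\beta/2)^\gamma\big]\le\gamma\,\Eo\log X_n(b).
\end{equation}

\smallskip\noindent
\emph{Conclusion.} Set $\eps_1:=4b^2/\beta^2+48\theta(2\kappa)^n+\Delta/\sigma$. We
need to show that $-\Eo\log X_n(b)\le C\eps_1$. If $\eps_1\ge\eps_0$, this follows
from $X_n(b)\ge(B-1)/B$. Otherwise take $\eps\in(\eps_1,\eps_0]$. Then
$\hca+\eps\sigma>h_c$, and \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}
combine to give
\[
-C_0\eps<4\eps+\gamma\,\Eo\log X_n(b).
\]
Thus $-\Eo\log X_n(b)\le2(C_0+4)\eps$. Letting $\eps\downarrow\eps_1$ completes the
proof. \qed

\subsection{Proof of Lemma \ref{lem:third}}

Let $W_n:=X_n(b)/z_n$, which has mean one, and let $q_n:=z_n^2/B\le1/B$. We compare
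$W_n$ with the positive mean-one variables defined by
\[
Y_0:=W_0=e^{b\xi_1-b^2/2},\qquad Y_{n+1}:=q_nY_n'Y_n''+1-q_n,
\]
where $Y_n',Y_n''$ are independent copies of $Y_n$. We claim that
\begin{equation}\label{eq:cx}
\Eo\log(W_n+r)\le\Eo\log(Y_n+r)\qquad\text{for all }r\ge0\text{ and }n\ge0.
\end{equation}

By \eqref{eq:add} and $z_{n+1}\le1$, we can write $W_{n+1}=q_nW_n'W_n''+R$, where
\[
R=\frac{B-1}{Bz_{n+1}}+\frac1B\,\bE_n^{\otimes2}\bigg[
e^{H'_{n,\hca}+H''_{n,\hca}}
\bigg(\frac{e^{\beta^2\kappa^{n+1}S_n'S_n''}}{z_{n+1}}-1\bigg)\cE(b\xi)\bigg].
\]
The expression in parentheses is non-negative, so $R$ is a non-decreasing function
of each $\xi_i$. Its mean is $1-q_n$. The variable $G:=q_nW_n'W_n''+1-q_n+r$ is also
non-decreasing in each $\xi_i$, and it is at least $1-q_n>0$. Recall that two
square-integrable, coordinatewise non-decreasing functions of independent random
variables have non-negative covariance \cite{EPW}. Applying this to $R$ and $-1/G$,
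and using the concavity of $\log$, we get
\[
\Eo\log(W_{n+1}+r)=\Eo\log(G+R-\Eo R)
\le\Eo\log G+\Eo\Big[\frac{R-\Eo R}{G}\Big]\le\Eo\log G .
\]
Suppose that \eqref{eq:cx} holds at level $n$. Conditionally on $W_n''$, the
variable $\log G$ has the form $\mathrm{const}+\log(W_n'+r')$ with $r'>0$. So
replacing $W_n'$ by an independent copy of $Y_n$ can only increase $\Eo\log G$. The
same then applies to $W_n''$. This gives \eqref{eq:cx} at level $n+1$.

It remains to estimate $\Eo\log Y_n$. From $Y_{n+1}-1=q_n(Y_n'Y_n''-1)$ we see that
$\Var(Y_n)$ follows the recursion $v_{n+1}=q_n^2(2v_n+v_n^2)$, so it is the sequence
$v_n$ of the statement. The third moments $t_n:=\Eo[(Y_n-1)^3]$ satisfy
\[
t_0=3v_0^2+v_0^3,\qquad t_{n+1}=q_n^3\big(2t_n+t_n^2+6t_nv_n+6v_n^2\big).
\]
In particular $t_n\ge0$, and $t_0\le v_0$ because $v_0\le1/7$. If
$t_p\le v_p\le v_*$, then $2+13v_p\le2B$, and hence
\[
t_{p+1}\le q_p^3v_p(2+13v_p)\le2q_p^2v_p\le v_{p+1}.
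\]
By induction $t_n\le v_n$. Since $z_n\le1$, and since
$\log(1+x)\le x-x^2/2+x^3/3$ for all $x>-1$, we conclude that
\[
\Eo\log X_n(b)\le\Eo\log W_n\le\Eo\log Y_n\le-\frac{v_n}2+\frac{t_n}3
\le-\frac{v_n}6 .
\]
This proves the lemma. \qed

\appendix
\section{Reverse hypercontractivity}

Let $\xi$ be a standard Gaussian vector in $\mathbb R^m$. For $0\le\rho\le1$, set
$T_\rho f(x):=\Eo f(\rho x+\sqrt{1-\rho^2}\,\xi)$. The next lemma is a special case
of Borell's theorem \cite{Bor}; see also \cite{MOS}. We include the standard
derivation from Gross's logarithmic Sobolev inequality \cite{Gross}, which states
that $\mathrm{Ent}(\phi^2)\le2\,\Eo|\nabla\phi|^2$. Here
$\mathrm{Ent}(\phi):=\Eo[\phi\log\phi]-\Eo\phi\,\log\Eo\phi$, and all functions are
evaluated at $\xi$.

\begin{lemma}\label{lem:borell}
Let $f$ be a finite linear combination, with positive coefficients, of exponentials
of linear forms. If $0<\gamma<1$ and $0\le\rho\le\sqrt{1-\gamma}$, then
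\[
\gamma^{-1}\log\Eo[f^\gamma]\le\Eo\log T_\rho f .
\]
\end{lemma}

\begin{proof}
Put $f_t:=T_{e^{-t}}f$ and $p=p(t):=1-(1-\gamma)e^{2t}$, so that $p'=-2(1-p)$. The
form of $f$ justifies differentiation under the expectation and Gaussian integration
by parts. As long as $p>0$, these give
\[
\frac{d}{dt}\Big(\frac1p\log\Eo[f_t^p]\Big)=\frac{1-p}{\Eo[f_t^p]}
\Big(\Eo\big[f_t^{p-2}|\nabla f_t|^2\big]-\frac2{p^2}\,\mathrm{Ent}(f_t^p)\Big).
\]
This is non-negative, by Gross's inequality for $\phi=f_t^{p/2}$. Letting $p$
decrease from $\gamma$ to $0$ proves the claim for $\rho=\sqrt{1-\gamma}$. The claim
for smaller $\rho$ follows from $T_{\rho\rho'}=T_{\rho'}T_\rho$ and Jensen's
inequality.
\end{proof}

\end{document}
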